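\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\X}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cour}{Cour}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
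\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title{Gelfand--Fuks cohomology and deformations\\ of higher Courant $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza and Miti have described Zambon's $L_\infty$-algebra of a twisted higher Courant algebroid as a homotopy fiber built from the Cartan calculus. Starting from this description, we compute its continuous cohomology in all degrees, over any closed manifold. The result extends the theorem of Haefliger and Bott--Segal on vector fields. It also holds for every transitive Courant algebroid, for every transitive Lie algebroid, and for the closed-form Leibniz algebroids of exceptional generalized geometry. We then compute the local deformation complexes of all these algebras, and classify the local deformations of the algebra of $TM\oplus\wedge^{r-1}T^*M$. For $r\ge3$ every deformation is locally trivial. For $r=2$ there are exactly two local parameters, and one of them is the Green--Schwarz deformation of the Courant bracket.
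\end{abstract}

\tableofcontents

\section{Introduction}

Roytenberg and Weinstein \cite{RW} found that the sections of a Courant algebroid are part of an $L_\infty$-algebra. Zambon \cite{Za}, using Getzler's derived brackets \cite{Ge}, attached a similar algebra $\Cour^{r-1}_\sigma$ to the bundle $TM\oplus\wedge^{r-1}T^*M$ and a closed $(r{+}1)$-form $\sigma$. It receives a morphism from Rogers' algebra of multisymplectic observables \cite{MZ}, and it appears in the study of symmetries of higher-form connections \cite{BMNS}. Recently Fiorenza and Miti \cite{FM} realized $\Cour^{r-1}_\sigma$ as the homotopy fiber of an inclusion $\g^{\ge0}\hookrightarrow\g$, where $\g$ is a small differential graded Lie algebra (DGLA) made of contractions, Lie derivatives and forms. From this they obtained a morphism $\Cour^{r-1}_\sigma\to\Cour^r$ that Zambon had asked for.

In generalized geometry these algebras take the place of the Lie algebra $\X(M)$ of vector fields, and two basic questions about them arise. The first is to compute their continuous cohomology. It classifies their continuous $L_\infty$-morphisms to the algebras $\R[k]$, that is, their higher central extensions or anomalies. The second is to find their deformations.

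For $\X(M)$ the first question was studied by Gelfand and Fuks \cite{GF1,GF2} and settled by Haefliger \cite{Ha} and by Bott and Segal \cite{BS}: the answer is the cohomology of a space of sections. See \cite{HK,Mi,Wi} for recent developments. Khoroshkin \cite{Kh} computed the cohomology of formal vector fields extended by a formal current algebra. Closer to Courant algebroids, one knows the cohomology of $\X(M)$ with coefficients in forms \cite{Ts} and, for compact parallelizable $M$, its abelian extensions by $\Omega^p/d\Omega^{p-1}$ \cite{BN}. A deformation of the Courant bracket is also known. It underlies vertex algebroids \cite{GMS,Br} and the Green--Schwarz mechanism \cite{HZ}. As far as we know, neither question has been answered even for $TM\oplus T^*M$.

We answer both. The main point is that the equation defining the homotopy fiber contains a Bott vanishing theorem, in which $\sigma$ behaves like an additional Chern form.

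\medskip
Let $n=\dim M$, and let $c_i(\nabla)$ be the Chern forms of a metric connection on $TM$. Consider the differential graded algebra
\begin{equation}\label{eq:model}
\cM=\Omega\otimes\Sym(y_1,\dots,y_n,u,c_1,\dots,c_n,H)\big/(\text{level}>n),
\qquad dy_i=c_i-c_i(\nabla),\quad du=\sigma-H .
\end{equation}
The generators $y_i,u,c_i,H$ have degrees $2i-1,\,r,\,2i,\,r+1$ and \emph{levels} $0,\,0,\,i,\,r$. Forms on $M$ have level $0$, and levels add under products. We regard $\cM$ as a model of a fibration over $M$. We write $\Sec(\cM)$ for the $L_\infty$-algebra that models its space of sections in the manner of Haefliger (Definition~\ref{def:sec}).

\begin{bigthm}[Cohomology of Courant $L_\infty$-algebras]\label{A}
Let $M$ be closed. There is an $L_\infty$-morphism
\[
\Cour^{r-1}_\sigma\longrightarrow\Sec(\cM),
\]
given by multidifferential operators, that induces an isomorphism of continuous cohomology algebras. In particular, the cohomology is finite-dimensional in each degree.

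The same holds, with $\cM$ as in Definition~\ref{def:M}, for every algebra $\Cour(\fk,\sigma)$ of Definition~\ref{def:cour}. These include the Roytenberg--Weinstein algebra of every transitive Courant algebroid and the Lie algebra of sections of every transitive Lie algebroid.
\end{bigthm}

The model is effective. For example, it locates the first nonzero classes.

\begin{bigthm}[The first higher central extensions]\label{B}
Let $M$ be closed and oriented, and let $2\le r\le n$. Put
\[
k_0=\begin{cases} n+2-r & \text{if $r$ is even},\\
a+\min(b,\,r+1-b) & \text{if $r$ is odd and } n+1=ar+b,\ 0\le b<r .\end{cases}
\]
Then $H^k(\Cour^{r-1}_\sigma)=0$ for $0<k<k_0$. The space $H^{k_0}(\Cour^{r-1}_\sigma)$ is nonzero, and has a basis indexed by the monomials in $c_1,\dots,c_n,H$ of degree $n+k_0+1$ and level $>n$. In particular, $H^2\ne0$ if and only if $n=r$, or $r$ is odd and $n=2r-1$.
\end{bigthm}

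For an exact Courant algebroid ($r=2$) the first classes thus lie in degree $n$, and their number is the number of partitions of $n-1$. In higher degrees the cohomology depends on the \v Severa class $[\sigma]$; see Example~\ref{ex:S3}.

Now let $A$ be a local Artin $\R$-algebra with maximal ideal $\fm$ and residue field $\R$. A \emph{local deformation} over $A$ is an $A$-multilinear $L_\infty$-structure, given by multidifferential operators, that reduces to the original one modulo $\fm$. Two of them are equivalent if they are related by a multidifferential $L_\infty$-isomorphism that reduces to the identity. All brackets may vary. We do not assume a Leibniz rule, naturality, or a bound on the order of the operators.

\begin{bigthm}[Deformations of higher Courant $L_\infty$-algebras]\label{C}
Let $2\le r\le n$, with $M$ not necessarily closed. The equivalence classes of local deformations of $\Cour^{r-1}_\sigma$ over $A$ correspond bijectively to the classes of tuples
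\[
a\in\Omega^1(M)\otimes\fm,\qquad s\in\sigma+\Omega^{r+1}(M)\otimes\fm,\qquad \lambda,\mu\in C^\infty(M)\otimes\fm,
\]
with $\lambda=\mu=0$ if $r\ge3$, that satisfy
\[
da=0,\qquad d\lambda=\lambda a,\qquad d\mu=\mu a,\qquad ds=a\wedge s+\lambda\,c_2(\nabla).
\]
Here $(a,s,\lambda,\mu)$ is identified with $\big(a+df,\ e^fs+db-(a+df)\wedge b,\ e^f\lambda,\ e^f\mu\big)$ for $f\in C^\infty(M)\otimes\fm$ and $b\in\Omega^r(M)\otimes\fm$.
\end{bigthm}

The data $(a,s)$ twist the algebra by a flat line bundle and a closed form, and can be removed on a ball. Hence for $r\ge3$ every deformation is locally trivial. For $r=2$ two constants $\lambda,\mu$ remain on a ball, up to a common factor in $1+\fm$. The parameter $\lambda$ is the Green--Schwarz deformation; when $a=0$ it is subject to $\lambda\,p_1(M)=0$ in de Rham cohomology. The cocycles behind $\lambda$ and $\mu$ are known \cite{BN,GMS,HZ}. What is new is that there are no other deformations. Theorem~\ref{thm:der} computes the deformation complex of every $\Cour(\fk,\sigma)$. It shows, for instance, that the algebra attached to eleven-dimensional supergravity is rigid on $\R^n$.

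\medskip
Several tools are classical. The use of invariant theory goes back to \cite{GF2}, and the filtration by diagonals to \cite{GF1,Gu}. The idea of mapping a model of the section space into the cochains is Haefliger's \cite{Ha}. We give the arguments in the form needed for $L_\infty$-algebras.

Section~\ref{sec:back} fixes the algebras we work with. Section~\ref{sec:weil} maps $\cM$ to their local cochains and shows that this map is an equivalence on fibers. Theorems~\ref{A} and~\ref{B} are deduced in Section~\ref{sec:sec}, and Theorem~\ref{C} in Section~\ref{sec:def}. Section~\ref{sec:out} lists some questions. The passage from fibers to continuous cochains is carried out in Appendix~\ref{app}.

\subsection*{Notations and conventions}

The manifold $M$ is connected, of dimension $n\ge1$. We write $\cO,\Omega,\X$ for its sheaves of functions, forms and vector fields. Differentials have degree $+1$, $V[k]^i=V^{i+k}$, and $\Sym$ is the free graded commutative algebra. In a DGLA with differential $d$, an element $a$ of degree $0$ with $\ad_a$ nilpotent acts on Maurer--Cartan elements by
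\[
e^a\star x=x+\sum_{k\ge0}\frac{\ad_a^k}{(k+1)!}\big([a,x]-da\big)=e^a\star0+e^{\ad_a}x .
\]
The \emph{Cartan DGLA} $\mathfrak C=\X[1]\oplus\X$ has differential $X_{[1]}\mapsto X$. It acts on $\Omega$ by $X_{[1]}\mapsto\iota_X$ and $X\mapsto\mathcal L_X$.

A map of complexes of $\cO$-modules is a \emph{local equivalence} if it is an $\cO$-linear homotopy equivalence near each point. We often use the following perturbation principle.
\begin{itemize}
\item[(P)] Let $\delta=\delta_0+\delta_1$ be a differential and let $\delta_0h+h\delta_0=1$. If $N=\delta_1h+h\delta_1$ is locally nilpotent, then the complex is contractible. Indeed, $\delta h+h\delta=1+N$ is an invertible chain map that is homotopic to zero.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Local \texorpdfstring{$L_\infty$}{L-infinity}-algebras and their cochains}

A \emph{local $L_\infty$-algebra} $L$ is the sheaf of sections of a graded vector bundle, with $L_\infty$-brackets that are multidifferential operators. We require the bundle to lie in degrees $\le0$ and to have finite rank in each degree. A \emph{local morphism} is an $L_\infty$-morphism with multidifferential components.

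For closed $M$, the continuous graded symmetric multilinear forms on $L(M)[1]$ form the Chevalley--Eilenberg complex $C^\bullet(L)$, with cohomology $H^\bullet(L)$. A cochain of degree $k$ has arity at most $k$.

Let $\cC_L$ be the sheaf of graded symmetric multidifferential operators from $L[1]$ to $\cO$, of arity $\ge0$. The Chevalley--Eilenberg differential $\delta$, given by inserting the brackets, acts on it $\cO$-linearly. The operators with values in forms make up the sheaf of \emph{local cochains}
\[
\cA_L=\Omega\otimes_\cO\cC_L,\qquad D=d+\delta,
\]
where $d$ is composition with the de Rham differential. We have $\cA_L/\Omega^{\ge1}\cA_L=\cC_L$ as complexes.

In a chart that trivializes the bundle, $\cC_L=\cO\otimes C$. Here $C$ is freely generated by the partial derivatives of the components of a section. When the sections are vector fields and forms, we grade $C$ by \emph{weight}. A derivative of order $m$ of a vector field has weight $m-1$, and a derivative of order $m$ of a $p$-form has weight $m+p$.

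\subsection{Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebras}

The DGLA of \cite{FM} is a twist of $\mathfrak C\ltimes\Omega[r]$. Following \cite{AS,Ba}, we allow more general coefficients than $\R[r]$.

Let $(\fk,\partial)$ be a finite-dimensional DGLA in degrees $\le0$. Let $K$ be a Lie group with Lie algebra $\fk^0$, acting on $\fk$ by automorphisms that extend the adjoint action on $\fk^0$ and integrate $\ad$. Let $P\to M$ be a principal $K$-bundle. A \emph{twist} $\sigma$ assigns to each local trivialization of $P$ a Maurer--Cartan element of $\Omega\otimes\fk$, in such a way that a change of trivialization $k$ acts by $\sigma\mapsto k\cdot\sigma-dk\,k^{-1}$. The $\fk^{-j}$-component of $\sigma$ is a $(j+1)$-form.

In a trivialization put $\g=\mathfrak C\ltimes(\Omega\otimes\fk)$. Write $d_\g$ for its differential, and $d_\sigma=d_\g+[\sigma,-]$. The DGLAs $(\g,d_\sigma)$ are glued by the isomorphisms
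\[
X_{[1]}\mapsto X_{[1]},\qquad X\mapsto X-\iota_X(dk\,k^{-1}),\qquad\alpha\mapsto k\cdot\alpha .
\]
The negative part $\g^{<0}=\X[1]\oplus\bigoplus_{j\ge1}\Omega^{<j}\otimes\fk^{-j}$ is a nilpotent graded Lie algebra.

\begin{definition}[Courant $L_\infty$-algebra]\label{def:cour}
The local $L_\infty$-algebra $L=\Cour(\fk,\sigma)$ has $L[1]=\g^{<0}$, with the derived brackets of \cite{Ge}. Explicitly, let $z$ be the identity of $\g^{<0}$, viewed as a $\g$-valued cochain of total degree $0$. The brackets are encoded by
\begin{equation}\label{eq:getzler}
\delta z=-d_\sigma z+\frac{\ad_z}{e^{\ad_z}-1}\,(d_\sigma z)_0 ,
\end{equation}
where $(\ )_0$ denotes the component with values in $\g^0$.
\end{definition}

The $\g$-valued multidifferential cochains form a DGLA with differential $\delta+d_\g$. Applying $(e^{\ad_z}-1)/\ad_z$ to \eqref{eq:getzler} turns it into the following equation in this DGLA:
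\begin{equation}\label{eq:hofib}
e^z\star\sigma=\sigma+\kappa,\qquad \kappa=-(d_\sigma z)_0 .
\end{equation}
Thus $\kappa$ is a morphism from $L$ to $\g^{\ge0}$, and $z$ is a null-homotopy of it in $\g$. This is the homotopy fiber structure of \cite{FMa,FM}.

\begin{example}\label{ex:list}\leavevmode
\begin{enumerate}
\item For $\fk=0$ we get $\X$. For $\fk=\R[r]$ and trivial $K$ we get $\Cour^{r-1}_\sigma$, by \cite[\S3.1]{FM}.
\item Let $\mathfrak h$ be a Lie algebra. Take $\fk=\mathfrak h[1]\oplus\Der(\mathfrak h)$, $\partial=\ad$ and $K=\operatorname{Aut}(\mathfrak h)$. A twist is the connection and the curvature of a splitting of a transitive Lie algebroid with isotropy $\mathfrak h$. Then $L$ is the Lie algebra of its sections.
\item Let $\mathfrak h$ be a quadratic Lie algebra, $K$ its group of isometric automorphisms, and $\fk=\R[2]\oplus\mathfrak h[1]\oplus\operatorname{Lie}(K)$. The bracket on $\mathfrak h[1]$ is the quadratic form, and $\partial=\ad$ on $\mathfrak h[1]$. Up to normalization, a twist is a triple $(\nabla',R,G)$ such that $\nabla'$ has curvature $\ad_R$, $\nabla'R=0$ and $dG=\langle R\wedge R\rangle$. Every transitive Courant algebroid is given by such a triple \cite{CSX}, and $L$ is its two-term Roytenberg--Weinstein algebra.
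\item For $\fk^0=0$ and $\partial=0$ we get the algebras of Baraglia's closed-form Leibniz algebroids \cite{Ba}. The case of eleven-dimensional supergravity is $\fk=\R e_3\oplus\R e_6$, with $e_j$ of degree $-j$ and $[e_3,e_3]=e_6$. Here $L^0=\X\oplus\Omega^2\oplus\Omega^5$.
\end{enumerate}
\end{example}

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity}-algebra of a space of sections}

An \emph{$\Omega$-algebra} is a sheaf of commutative dg algebras under $\Omega$ of the form $\cN=\Omega\otimes_\cO\cN_0$. Here $\cN_0$ is a bundle of non-negatively graded algebras, of finite rank in each degree. The quotient $\cN_0=\cN/\Omega^{\ge1}\cN$ has an $\cO$-linear differential, and we call its fibers the \emph{fibers} of $\cN$. They are \emph{$n$-connected} if $H^0=\R$ and $H^k=0$ for $0<k\le n$.

\begin{lemma}[Relative minimal models]\label{lem:min}
Let $\cN$ have $n$-connected fibers. There is a morphism of $\Omega$-algebras $\psi\colon\Omega\otimes\Sym\cV\to\cN$ that is a minimal Sullivan model on each fiber. The graded bundle $\cV$ lies in degrees $>n$.
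\end{lemma}

\begin{proof}
Suppose that $\psi$ has been built on the generators of degree $<k$, and that the fibers of its cone have no cohomology in degrees $<k$. For $k=n+1$ no generators are needed.

The cone has the form $\Omega\otimes\mathcal E$, with differential $D_0+D_1+\cdots$, where $D_i$ raises the form degree by $i$. The term $D_1$ is a connection for which $D_0$ is parallel. So the cohomology $\mathcal H$ of $D_0$ is a graded vector bundle. Split $\mathcal H$ off $\mathcal E$ and apply the homological perturbation lemma, whose series are finite here (cf.\ \cite{AC}). We get a differential on $\Omega\otimes\mathcal H$ with no term of form degree $0$, and an $\Omega$-linear chain map $\Omega\otimes\mathcal H\to\Omega\otimes\mathcal E$ that induces the identity of $\mathcal H$.

Since $\mathcal H$ vanishes below degree $k$, the part $\Omega\otimes\mathcal H^k$ is a subcomplex. Put $\cV^k=\mathcal H^k$. The two components of the chain map from $\Omega\otimes\cV^k$ to the cone extend the differential and $\psi$ to the new generators. On each fiber this is the usual inductive step in the construction of the minimal model of a simply connected algebra.
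\end{proof}

\begin{definition}[The algebra of sections]\label{def:sec}
Fix a model as in Lemma~\ref{lem:min}. The local $L_\infty$-algebra $\Sec(\cN)$ has $\Sec(\cN)[1]=\Omega\otimes\cV^*$. Its brackets are determined by requiring that the $\Omega$-linear algebra map
\[
\ev\colon\Omega\otimes\Sym\cV\to\cA_{\Sec(\cN)},\qquad \ev(v)(\gamma)=\langle\gamma,v\rangle\quad(v\in\cV),
\]
commute with the differentials.
\end{definition}

Thus the $q$-ary bracket is dual to the component $\cV\to\Omega\otimes\Sym^q\cV$ of the differential. Since $\cV$ lies in degrees $>n$, there is no component with $q=0$, and $\Sec(\cN)$ lies in degrees $\le0$. Let $\phi\colon\Omega\otimes\Sym\cV\to\cA_L$ be a dg algebra map under $\Omega$. For the same degree reason, $\phi(\cV)$ has no term of arity $0$. The restriction $\phi|_\cV$ is therefore a local morphism $f\colon L\to\Sec(\cN)$, and $f^*\circ\ev=\phi$.

\begin{lemma}\label{lem:sec}
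The induced map $\ev_0\colon\Sym\cV\to\cC_{\Sec(\cN)}$ is a local equivalence. If $M$ is closed, then $H^\bullet(\Sec(\cN))$ is finite-dimensional in each degree.
\end{lemma}

\begin{proof}
Work in a chart that trivializes $\cV$. Let $\delta_0$ be the part of $\delta$ dual to the de Rham differential. By the formal Poincar\'e lemma, the cone of $\ev_0\colon(\Sym\cV,0)\to(\cC_{\Sec(\cN)},\delta_0)$ has a contraction that preserves arity and weight. Each remaining term of the differentials either raises the arity, or comes from a linear term whose coefficient is a form of positive degree. A term of the second kind preserves the arity and lowers the weight. In a fixed degree the arity is bounded, and weights are non-negative. So (P) applies.

Now let $M$ be closed. The unary bracket is the de Rham differential of a graded flat bundle, plus terms that raise the form degree by at least $2$. Hodge theory and the perturbation lemma give a continuous contraction onto its cohomology, which is finite-dimensional in each degree. Filtering $C^\bullet(\Sec(\cN))$ by arity proves the second claim.
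\end{proof}

\section{A morphism from the truncated Weil algebra to the local cochains}\label{sec:weil}

From now on $L=\Cour(\fk,\sigma)$, $\cA=\cA_L$ and $\cC=\cC_L$.

\subsection{The truncated Weil algebra}

Let $e_a\in\fk^{-j_a}$ be a basis of $\fk^{<0}$. In a trivialization of $P$, put
\[
\cW_\fk=\Omega\otimes\Sym(u^a,du^a),\qquad |u^a|=j_a,\qquad u=\sum u^ae_a,\qquad H=e^u\star\sigma\in\cW_\fk\otimes\fk .
\]
The component $H^a$ of $H$ along $e_a$ is $-du^a$ plus terms that involve $du^b$ only for $j_b<j_a$. So the $u^a$ and $H^a$ also generate $\cW_\fk$ freely over $\Omega$. They transform linearly under a change of trivialization, and $\cW_\fk$ is a globally defined $\Omega$-algebra.

Give $H^a$ the level $j_a$, and give $u^a$ and $\Omega$ the level $0$. Let $F^p$ be the ideal spanned by the monomials of level $\ge p$. The Maurer--Cartan equation $dH+\partial H+\frac12[H,H]=0$ shows that $dF^p\subset F^p$.

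Choose a connection $\nabla$ on $TM$. With its curvature it defines a twist for the DGLA $\gl_n[1]\oplus\gl_n$ on the frame bundle. The corresponding algebra $\cW_{\gl}$ has the usual Weil algebra $W(\gl_n)$ as its fiber. The $\gl_n$-component of its element $H$ is a connection form, and the $\gl_n[1]$-component is, up to sign, the curvature of this form. Let $c_i\in F^i\cW_{\gl}$ be the Chern polynomials of this curvature. Let $y_i$ be the Chern--Simons transgressions, so that $dy_i=c_i-c_i(\nabla)$.

\begin{definition}[Truncated Weil algebra]\label{def:M}
Put $\cW=\Sym(y_1,\dots,y_n,c_1,\dots,c_n)\otimes\cW_\fk$, with $y_i$ of level $0$ and $c_i$ of level $i$. The \emph{truncated Weil algebra} is $\cM=\cW/F^{n+1}$.
\end{definition}

For $\fk=\R[r]$ this is \eqref{eq:model}. There is a filtered map $\cW\to\widetilde\cW=\cW_{\gl}\otimes_\Omega\cW_\fk$. We write $W$ and $\widetilde W$ for the fibers of these two algebras.

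The algebra $W$ has cohomology $\R$, and $F^{n+1}W$ lies in degrees $\ge n+2$. Hence the fibers of $\cM$ are $n$-connected.

\subsection{Bott vanishing from the homotopy fiber}

The algebra $\g^{<0}$ is the semidirect product of $\X[1]$ and $(\Omega\otimes\fk)^{<0}$. So there are unique factorizations
\[
e^z=e^\xi e^w=e^ve^\xi ,
\]
where $\xi$ is the $\X[1]$-component of $z$, and $w,v$ take values in $(\Omega\otimes\fk)^{<0}$. Contraction with $\xi$ is a derivation $\iota$ of $\cA$ of total degree $0$, and $v=e^\iota w$. The substitution $z\mapsto(\xi,v)$ is invertible and is the identity up to terms of higher arity. Define a multiplicative filtration by
\[
F^p\cA=e^{-\iota}\big(\Omega^{\ge p}\otimes_\cO\cC\big).
\]
Clearly $F^{n+1}\cA=0$.

\begin{lemma}\label{lem:bott}
The filtration $F^\bullet\cA$ is stable under $D$. The dg algebra map $\chi\colon\cW_\fk\to\cA$ under $\Omega$ defined by $\chi(u)=w$ preserves the filtrations.
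\end{lemma}

\begin{proof}
We have $\chi(H)=e^w\star\sigma$. So \eqref{eq:hofib} reads
\begin{equation}\label{eq:key}
e^\xi\star0+e^\iota\chi(H)=\sigma+\kappa .
\end{equation}
The first summand takes values in $\mathfrak C$ and the second in $\Omega\otimes\fk$. Hence $e^\xi\star0$ is the $\X$-component of $\kappa$. It follows that $e^\iota De^{-\iota}$ differs from $D$ by a Lie derivative, and this proves the first claim.

The $\fk^{-j}$-components of $\sigma$ and $\kappa$ have form degrees $j+1$ and $j$. So \eqref{eq:key} gives $\chi(H^a)\in F^{j_a}\cA$.
\end{proof}

Apply the same construction to the frame bundle. Its Courant algebra is the Lie algebra of sections of the Atiyah algebroid of $TM$. The natural lift of vector fields to the frame bundle is a local morphism from $\X$, and hence from $L$, to this Lie algebra. Pulling back gives a filtered map $\cW_{\gl}\to\cA$, whose image consists of cochains that depend on $\xi$ only. Altogether we obtain filtered maps $\cW\to\widetilde\cW\to\cA$. As $F^{n+1}\cA=0$, they induce a morphism
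\[
\chi\colon\cM\longrightarrow\cA .
\]

\subsection{The morphism is an equivalence on fibers}

In a chart write $\theta^i=\iota(dx^i)\in C^1$; up to sign these are the components of $\xi$. The ideal $F^p\cA$ is generated by the $p$-fold products of the elements $dx^i-\theta^i$. So $\cA/F^p$ is locally free over $\Omega$, and its reduction modulo $\Omega^{\ge1}$ is $\cC/F^p$, where $F^p\cC=(\theta)^p$.

\begin{proposition}\label{prop:fiber}
For every $p\le n+1$, the map $\chi_0\colon\cM_0/F^p\to\cC/F^p$ is a local equivalence. In particular, so is $\chi_0\colon\cM_0\to\cC$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the flat case.} Choose a chart and a trivialization of $P$. By the flat case we mean $\sigma=0$ and $\nabla=d$. In the flat case, $\chi_0$ is obtained by tensoring a map $W/F^p\to C/F^p$ with $\cO$. The differential of $C$ then preserves the weight, and $\chi_0$ lands in weight $0$.

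In general, the differential of $\cM_0$ is the same as in the flat case. The additional terms in $\delta$ and $\chi_0$ contain $\sigma$ or the connection form of $\nabla$. These have positive form degree, so the additional terms lower the weight. The only generators of negative weight are the $n$ odd elements $\theta^i$, so all weights are $\ge-n$. Apply (P) to the cone, with $W$ in weight $0$. It remains to show that $W/F^p\to C/F^p$ is a quasi-isomorphism in the flat case.

\smallskip
\emph{Step 2: reduction to basic cochains.} We use the derivatives of $\xi$ and $v$ as generators of $C$. With $e^z=e^ve^\xi$ and $\sigma=0$, equation \eqref{eq:hofib} says that $\delta\xi$ is the usual differential for vector fields, and that
\begin{equation}\label{eq:semi}
\delta v=\pm\mathcal L_\xi v-(d_\g v)_{<0}+\sum_{k\ge1}\frac{B_k}{k!}\ad_v^k(d_\g v)_0 .
\end{equation}
Here $B_k$ are the Bernoulli numbers. Only the first term involves $\xi$. For a linear vector field $X\in\gl_n$, let $i_X$ be the derivation that inserts $X$ into $\xi$ and kills $v$. By \eqref{eq:semi}, $[\delta,i_X]$ is the natural action of $X$. So $C/F^p$ is a $\gl_n$-differential algebra. The first derivatives of $\xi$ are a connection in it, and it is a semisimple $\gl_n$-module.

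Let $\alpha^a$ be the $(j_a-1)$-form component of $v^a$, and put $\beta^a=d\alpha^a$. Let $R$ be the matrix $R^i_k=\sum_l\theta^l\partial_l\partial_k\xi^i$. By \eqref{eq:key} and $w=e^{-\iota}v$, the map $\widetilde W\to C$ acts as follows, up to nonzero constants. The connection and the curvature of $W(\gl_n)$ go to $(\partial_k\xi^i)$ and $R$, and
\begin{equation}\label{eq:images}
u^a\mapsto v^a_{(0)}+(\text{terms }v^a_{(q)}(\theta,\dots,\theta),\ q\ge1),\qquad
H^a\mapsto\big(\beta^a\pm(\partial\alpha)^a\big)(\theta,\dots,\theta).
\end{equation}
Here $v^a_{(q)}$ is the $q$-form component of $v^a$. In particular, $\widetilde W\to C$ is a map of $\gl_n$-differential algebras with connection.

The map $W/F^p\to\widetilde W/F^p$ is a quasi-isomorphism. To see this, filter by the level in the $\gl_n$-factor and use the classical isomorphism $H^\bullet(\gl_n,\Sym\gl_n^*)\cong\Lambda(y_i)\otimes\R[c_i]$. The Hochschild--Serre spectral sequences of $\widetilde W/F^p$ and $C/F^p$ have $E_2=H^\bullet(\gl_n)\otimes H^\bullet(\text{basic subcomplex})$. So it suffices to show that
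\begin{equation}\label{eq:basic}
\big(\R[c_1,\dots,c_n]\otimes\Sym(u^a,H^a)\big)/F^p\longrightarrow (C'/F^p)^{\gl_n}
\end{equation}
is a quasi-isomorphism. Here $C'\subset C$ is generated by all the generators except the first derivatives of $\xi$.

\smallskip
\emph{Step 3: a filtration.} Define a grading $\nu$ on $C$. All derivatives of $\xi$, including $\theta$, have $\nu=1$, and all derivatives of $v^a$ have $\nu=j_a+1$. This grading is bounded in each cohomological degree. By \eqref{eq:semi}, every term of $\delta$ raises $\nu$, except the part $\delta_0$ that is dual to the de Rham differential of the complexes $\Omega^{<j_a}$.

By the formal Poincar\'e lemma, $H(C',\delta_0)$ is freely generated by the following elements: the $\theta^i$, the derivatives of $\xi$ of order $\ge2$, the values $v^a_{(0)}$, and the Taylor coefficients of the closed $j_a$-forms $\beta^a$. Put
\[
t_k=\tr R^k,\qquad \bar H^a=\beta^a(\theta,\dots,\theta).
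\]
In Step 4 we show that the monomials in $v^a_{(0)},\bar H^a,t_k$ of degree $\le n$ in $\theta$ form a basis of $H(C',\delta_0)^{\gl_n}$.

Granting this, take the traces of powers of the curvature as generators of $\R[c_i]$. By \eqref{eq:images}, the map \eqref{eq:basic} sends each basis monomial of level $\ell<p$ to a cochain whose term of lowest $\nu$ is a nonzero multiple of the corresponding monomial in $v^a_{(0)},\bar H^a,t_k$. This monomial has degree $\ell$ in $\theta$. So \eqref{eq:basic} is injective, and the inclusion of its image is a quasi-isomorphism on the associated graded complexes. Hence \eqref{eq:basic} is a quasi-isomorphism.

\smallskip
\emph{Step 4: the invariants.} By the first fundamental theorem for $GL_n$, the invariants are spanned by complete contractions of upper with lower indices. Consider a nonzero contraction with $N$ factors that are derivatives of $\xi$, of orders $m_1,\dots,m_N\ge2$. It has exactly $N$ upper indices that do not belong to a $\theta$. Since the $\theta^i$ anticommute, a symmetric group of lower indices is contracted with at most one $\theta$. Hence $\sum(m_i-1)\le N$.

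It follows that every $m_i$ equals $2$, that each of these factors absorbs one $\theta$, and that all indices of the factors coming from the $\beta^a$ are contracted with $\theta$'s. A derivative of $\beta^a$ contracted in this way vanishes, by symmetry if its order is $\ge2$ and by $d\beta^a=0$ if its order is $1$. So the contraction is a monomial in $v^a_{(0)},\bar H^a,t_k$. Its degree in $\theta$ is at most $n$.

To prove independence we may fix the degree in each $v^a_{(0)}$, in each $\beta^a$ and in $\theta$. So consider a fixed monomial in the $\bar H^a$, of degree $q$ in $\theta$, times a polynomial in the $t_k$ of degree $\ell\le n-q$ in $\theta$. Divide the first $q$ coordinates into blocks, with one block of size $j_a$ for each factor $\bar H^a$. Set to zero all coefficients of $\beta^a$ other than those on its blocks. The monomial becomes a nonzero multiple of $\theta^1\cdots\theta^q$ times a product of distinct generators.

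Next take a permutation $\pi$ of the following $\ell$ coordinates. Set to zero all second derivatives of $\xi$ except the $\partial_i^2\xi^{\pi(i)}$. The nonzero entries of $R$ are then $R^{\pi(i)}_i=\theta^i\partial_i^2\xi^{\pi(i)}$, which commute and square to zero. So a monomial $t_{k_1}\cdots t_{k_s}$ with $\sum k_i=\ell$ is nonzero exactly when $(k_1,\dots,k_s)$ is the cycle type of $\pi$. Varying $\pi$ proves independence.
\end{proof}

\section{A morphism between the Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebra and the algebra of sections}\label{sec:sec}

\subsection{The cohomology in all degrees}

Choose a model $\psi\colon\Omega\otimes\Sym\cV\to\cM$ as in Lemma~\ref{lem:min}. The composite $\chi\psi$ defines a local morphism
\[
f\colon\Cour(\fk,\sigma)\longrightarrow\Sec(\cM),\qquad f^*\circ\ev=\chi\psi .
\]

\begin{proof}[Proof of Theorem~\ref{A}]
Modulo $\Omega^{\ge1}$ we have $f^*\circ\ev_0=\chi_0\psi_0$. The cone of $\psi_0$ is a bounded below complex of vector bundles that is exact on each fiber, so it splits. Hence $\psi_0$ is a local equivalence. So are $\chi_0$, by Proposition~\ref{prop:fiber}, and $\ev_0$, by Lemma~\ref{lem:sec}. Therefore $f^*\colon\cC_{\Sec(\cM)}\to\cC_L$ is a local equivalence.

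By Theorem~\ref{thm:comp}, $f$ induces an isomorphism on continuous cohomology. Finite-dimensionality follows from Lemma~\ref{lem:sec}. The special cases in the statement are those of Example~\ref{ex:list}.
\end{proof}

\subsection{The first classes}

In a range of degrees no minimal model is needed.

\begin{proposition}\label{prop:linear}
Let $M$ be closed and oriented. Suppose that $F^{n+1}W$ lies in degrees $\ge n+k_0+1$. Then
\[
H^k(\Cour(\fk,\sigma))\cong H^{n+k+1}\big(F^{n+1}\cW(M)\big)\qquad\text{for }0<k<2k_0 .
\]
\end{proposition}

\begin{proof}
The bundle $\cV$ lies in degrees $\ge n+k_0$, so linear cochains on $\Sec(\cM)$ have degree $\ge k_0$. A cochain of degree $0<k<2k_0$ is therefore linear. It is a current with values in $\cV^{\le n+k}$. The differential of these generators is linear too, since $\Sym^2\cV$ starts in degree $2n+2k_0>n+k+1$.

Currents and forms compute the same cohomology, and $\Omega(M)$ vanishes above degree $n$. By Theorem~\ref{A} we get
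\[
H^k(L)\cong H^{n+k}(\Omega(M,\cV))\cong H^{n+k}(\Omega(M,\Sym\cV))\cong H^{n+k}(\cM(M)).
\]
Finally $H^\bullet(\cW(M))=H^\bullet(M)$ vanishes above degree $n$. The long exact sequence of $F^{n+1}\cW\to\cW\to\cM$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N$ be the least degree of a monomial in the $c_i$ and $H$ of level $>n$. The complex $F^{n+1}\cW(M)$ starts in degree $N$. Its cocycles of degree $N$ are the constant combinations of such monomials. By Proposition~\ref{prop:linear}, it remains to check that $N=n+k_0+1$.

If $r$ is even, then $H^2=0$. The minimum is attained by $H$ times a monomial of level $n+1-r$ in the $c_i$, and $N=2n+3-r$. If $r$ is odd, a monomial containing $H^{a'}$ with $a'\le a$ has least possible degree $2(n+1)-a'(r-1)$. This is smallest for $a'=a$, where it equals $n+1+a+b$. The only other candidate is $H^{a+1}$, of degree $n+1+a+(r+1-b)$.

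For the last statement, note that $k_0\ge2$ when $r\le n$. Equality holds exactly when $n=r$, or when $r$ is odd and $(a,b)=(2,0)$.
\end{proof}

\begin{example}[The cohomology sees the \v Severa class]\label{ex:S3}
Let $M=S^3$ and $r=2$, so that $k_0=3$. Take $\nabla$ flat. The ideal $I=F^4W$ starts in degree $7$, and $H^7(I)$ has basis $Hc_1^2,\ Hc_2$. The cocycles of degree $9$ are spanned by $Hc_1^3$, $Hc_1c_2$, $Hc_3$, $uHc_1^2$ and $uHc_2$. The first two span the boundaries, so $\dim H^9(I)=3$.

The twisting term $\sigma\,\partial/\partial u$ induces a map $H^9(I)\to H^3(S^3)\otimes H^7(I)$, which is surjective when $[\sigma]\ne0$. Hence $H^5(\Cour^1_\sigma)$ has dimension $3$ if $[\sigma]=0$, and dimension $1$ otherwise.
\end{example}

\section{Deformations of Courant \texorpdfstring{$L_\infty$}{L-infinity}-algebras}\label{sec:def}

In this section $M$ need not be closed.

\subsection{The deformation complex}

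Let $\Der(L)$ be the space of graded symmetric multidifferential operators from $L[1]$ to $L[1]$ on $M$, of arity $\ge0$. By insertion, such an operator acts on cochains as a derivation $\eta$ that commutes with $d$, and it is recovered as $\eta z$. So $\Der(L)$ is a DGLA with differential $[\delta,-]$. Its elements of arity $0$ have negative degree. Hence the Maurer--Cartan elements of $\Der(L)\otimes\fm$ modulo gauge are the local deformations of $L$ modulo equivalence.

\begin{theorem}\label{thm:der}
For $L=\Cour(\fk,\sigma)$, the complex $\Der(L)$ is quasi-isomorphic to the complex of global sections of
\[
\bigoplus_{j\ge1}(\cM/F^j)\otimes\fk^{-j}=(\cM\otimes\fk)\Big/\bigoplus_{j\ge0}F^j\cM\otimes\fk^{-j},
\]
with differential $d+\partial+[H,-]$. Here $\fk^{-j}$ stands for the bundle associated with $P$.
\end{theorem}

\begin{proof}
Put $m(\eta)=\frac{e^{\ad_z}-1}{\ad_z}(\eta z)$. This identifies $\Der(L)$ with the space of cochains with values in $\g^{<0}\cong\g/\g^{\ge0}$. Work in the semidirect product of the $\g$-valued cochains with their derivations. There, conjugation by $e^z$ sends $\eta$ to $\eta-m(\eta)$, and by \eqref{eq:hofib} it sends $\delta+d_\sigma$ to $\delta+d_\sigma+\kappa$. Taking the commutator gives
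\[
m([\delta,\eta])=(\delta+d_\sigma)m(\eta)+[\kappa,m(\eta)]\pm\eta\kappa .
\]
The last term takes values in $\g^0$. So $\Der(L)$ is the complex of $\g/\g^{\ge0}$-valued cochains with differential $\delta+d_\sigma+[\kappa,-]$. The cochains with values in forms are a subcomplex, and the quotient consists of the cochains with values in $\X[1]$. All these are sections of bounded below complexes of fine sheaves, so we may argue locally.

\smallskip
\emph{The quotient is acyclic.} Up to a shift, it is the Chevalley--Eilenberg complex of $L$ with coefficients in $\X$. Filter it by the degree in $\theta$. In the Chevalley--Eilenberg complex of the action of $L$ on functions, $\theta^i$ is the differential of $\pm x^i$, so it is closed. Each graded piece is therefore a sum of copies of the $\cO$-linear complex $(\cC/F^1)\otimes\R^n$, where $\R^n$ is the isotropy representation.

In the flat case, the Euler vector field acts on the part of weight $\ell$ of this complex by $\pm(\ell+1)$. All weights in $C/F^1$ are $\ge0$, so this action is invertible. It is also null-homotopic, by Step 2 of Proposition~\ref{prop:fiber}. So the complex is acyclic. The general case follows from (P), as in Step 1.

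\smallskip
\emph{The subcomplex.} By \eqref{eq:key}, the operator $e^{-\iota}$ identifies it with $\bigoplus_j(\cA/F^j)\otimes\fk^{-j}$, with differential $D+\partial+[\chi(H),-]$. Thus $\chi$ maps the complex in the statement to it. Filter both by the powers of the ideal $\Omega^{\ge1}$. It suffices to show that the map on fibers is a local equivalence.

This map is a sum of the maps of Proposition~\ref{prop:fiber}, with the extra terms $\partial+[H,-]$ in the differentials. Give the coefficients $\fk^{-j}$ weight $0$, the trivial action of $\gl_n$, and $\nu=-j$. In the flat case, $\chi_0(H)$ is $\gl_n$-basic and of weight $0$, and its $\fk^{-i}$-component has $\nu>i$. So the extra terms commute with the $\gl_n$-operations and raise $\nu$. In the general case they change by terms of lower weight. Hence Steps 1--4 apply as before, with the same $\delta_0$.
\end{proof}

\begin{example}[Rigidity for supergravity]
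Take $\fk=\R e_3\oplus\R e_6$ as in Example~\ref{ex:list}, $M=\R^n$ with $n\ge5$, and $\sigma=0$. Write $H_4,H_7$ for the two components of $H$, indexed by their degrees. By Theorem~\ref{thm:der}, the dimension of $H^1(\Der(L))$ is at most that of
\[
H^4(W/F^3)\oplus H^7(W/F^6)\cong H^5(F^3W)\oplus H^8(F^6W).
\]
In degree $5$, $F^3W$ is spanned by $y_1H_4$, which is not closed. In degree $8$, $F^6W$ is spanned by $y_1H_7$, which is not closed, and by $H_4^2=\pm2\,dH_7$. So $H^1(\Der(L))=0$, and every local deformation is trivial.
\end{example}

\subsection{Deformations of the higher Courant algebras}

We use the Goldman--Millson theorem in the following form \cite{Ma}. Suppose that a morphism of DGLAs is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$. Then, for every $A$, it induces a bijection on Maurer--Cartan elements modulo gauge equivalence.

\begin{proof}[Proof of Theorem~\ref{C}]
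Here $\fk=\R[r]$, and $\nabla$ is metric, so $c_1(\nabla)=0$. We have
\[
\cM/F^r=\cB\otimes\Sym(u),\qquad du=\sigma,\qquad \cB=\Omega\otimes\Sym(y_i,c_i)/F^r .
\]
The fiber of $\cB$ is the quotient of an algebra with cohomology $\R$ by an ideal that starts in degree $2r$. So it has no cohomology in degrees $0<k<2r-1$. For $r=2$ its cohomology is $\langle1,y_1c_1\rangle\otimes\Lambda(y_2,\dots,y_n)$. Define a subcomplex of $\cB$ by
\[
\cB'=\Omega\quad(r\ge3),\qquad \cB'=\Omega\oplus\Omega\,y_2\oplus\Omega\,y_1c_1\quad(r=2).
\]
Consider the quotient of $\cM/F^r$ by $\cB'\oplus\Omega u$. Its fibers have no cohomology in degrees $\le r+1$. Indeed, the contribution of $\cB/\cB'$ starts in degree $\ge\max(2r-1,5)$, that of $(\cB/\Omega)u$ in degree $\ge 3r-1$, and that of the higher powers of $u$ in degree $\ge2r$. By Theorem~\ref{thm:der}, the map
\[
(\cB'\oplus\Omega u)(M)[r]\longrightarrow\Der(L)
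\]
is bijective on $H^0$ and $H^1$, and injective on $H^2$. It is also injective as a map, since the chosen generators are independent in the cohomology of each fiber.

If $\eta\xi=0$, then $m(\eta)=\eta v$, because $\fk$ is abelian. So an element $b+au$ goes to the derivation $\eta$ with
\[
\eta\xi=0,\qquad \eta w\equiv\chi(b)+aw\pmod{F^r\cA}.
\]
This congruence determines $\eta v$, as $v=e^\iota w$ has form degree $<r$. The cochains $\chi(b)$ depend on $\xi$ only, and $\cB'$ is an $\Omega$-module. Hence these derivations are closed under commutators. They form a sub-DGLA, and the Goldman--Millson theorem applies to its inclusion.

The undeformed structure satisfies $Dw\equiv\sigma$ modulo $F^r\cA$. An element of degree $1$ of the sub-DGLA, with coefficients in $\fm$, changes this equation into
\[
Dw\equiv aw+\chi(S),\qquad S=s+\lambda y_2+\mu y_1c_1,
\]
with $a,s,\lambda,\mu$ as in the statement. The new differential squares to zero if and only if $da=0$ and $dS=aS$. For $r=2$ we have $dy_2=-c_2(\nabla)$ and $d(y_1c_1)=0$ in $\cB$. So these are the equations of the theorem.

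Finally, the gauge group of the sub-DGLA consists of the substitutions $w\mapsto e^fw+b$, with $f\in C^\infty(M)\otimes\fm$ and $b\in\Omega^r(M)\otimes\fm$. Such a substitution replaces $(a,S)$ by $\big(a+df,\ e^fS+db-(a+df)b\big)$, which is the stated identification.
\end{proof}

\section{Outlook}\label{sec:out}

Our proofs use the surjectivity of the anchor, through the action of $\gl_n$, and the deformations we classify are local. Three questions are left open.
\begin{itemize}
\item[Q1)] What replaces $\cM$ for a Courant algebroid, or a higher Dirac structure, that is not transitive?
\item[Q2)] Which of the classes in Theorem~\ref{A} are detected by flat bundles of Courant algebroids?
\item[Q3)] On $\R^n$, Theorem~\ref{thm:der} attaches a class in $H^{r-1}(\Der(\Cour^{r-1}))$ to each monomial of level $r$ in the $c_i$. For $r=2$ these are $\lambda$ and $\mu$. For $r\ge3$ they call for a deformation parameter of degree $2-r$. Do they come from higher analogues of vertex algebroids?
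\end{itemize}

\appendix

\section{A comparison theorem for local \texorpdfstring{$L_\infty$}{L-infinity}-algebras}\label{app}

We adapt the filtration by diagonals of \cite{GF1,Gu,Ha} to our setting. Throughout, $M$ is closed.

\begin{theorem}\label{thm:comp}
Let $f\colon L\to L'$ be a local morphism such that $f^*\colon\cC_{L'}\to\cC_L$ is a local equivalence. Then $f^*\colon H^\bullet(L')\to H^\bullet(L)$ is an isomorphism.
\end{theorem}

By the kernel theorem, a continuous cochain of arity $q$ is a distributional section of a vector bundle on $M^q$. We use two further facts on distributions.
\begin{itemize}
\item[(S)] A distribution supported on a linear subspace is locally a finite sum of transversal derivatives of distributions on that subspace. Once a complement is chosen, this expression is unique \cite[Ch.~III]{Sch}.
\item[(\L)] A distribution supported on a finite union of linear subspaces is a sum of distributions, each supported on one of them. This is a case of \L ojasiewicz's theorem on regularly situated sets \cite[Chs.~IV, VII]{Mal}.
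\end{itemize}

Let $s\ge1$ and let $Z\subset M^s$ be closed. Define $K_s(L,Z)\subset C^\bullet(L^{\oplus s})$ as follows. Its cochains have positive arity in each of the $s$ summands. They are supported on the set where all arguments from the $i$-th summand lie at one point $x_i$, and $(x_1,\dots,x_s)\in Z$. Differential operators do not enlarge supports. So $K_s(L,Z)$ is a subcomplex, functorial for local morphisms.

\begin{lemma}\label{lem:K}
Under the hypothesis of Theorem~\ref{thm:comp}, the map $K_s(L',Z)\to K_s(L,Z)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The space $K_s(L,Z)$ consists of the global sections of a bounded below complex of sheaves $\mathcal K(L)$ on $M^s$. These sheaves are fine. Indeed, let a function $\varphi$ on $M^s$ act by multiplication with the average of $\varphi$ over all choices of one argument from each summand. A partition of unity then acts by endomorphisms with small supports that sum to the identity. So it suffices to compare stalks.

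Let $\mathcal D^p_Z$ be the sheaf of distributional $p$-forms on $M^s$, twisted by the orientation bundle and supported in $Z$. Let $\cC_L^+$ be the part of $\cC_L$ of positive arity. Consider the double complex
\[
\mathcal E^{p,\bullet}(L)=\mathcal D^p_Z\otimes_{\cO_{M^s}}(\cC^+_L)^{\boxtimes s},\qquad 0\le p\le sn,
\]
with differentials $d$ and $\delta$. Pairing a distribution with the value of a multidifferential operator gives a natural map $\mathcal E^{sn,\bullet}(L)\to\mathcal K(L)$. It commutes with $\delta$ and kills the image of $d$. We claim that it makes $(\mathcal E(L),d)$ a resolution of $\mathcal K(L)$.

In a chart, $\cC_L^+=\cO\otimes C^+$, and $d$ acts on $C^+$ as $\sum_i dx^i\,T_i$, where $T_i$ is the total derivative. In arity $q$, the space $C^+$ consists of the $S_q$-invariants in $\R[\partial^{(1)},\dots,\partial^{(q)}]\otimes(E^*)^{\otimes q}$. Here $E$ is the fiber of $L[1]$, and $\partial^{(l)}$ differentiates the $l$-th argument. We have $T=\sum_l\partial^{(l)}$, and
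\[
\R[\partial^{(1)},\dots,\partial^{(q)}]=\R[T]\otimes\R[\partial^{(l)}-\partial^{(l')}]
\]
equivariantly. Hence $(C^+)^{\otimes s}=\R[T]\otimes B$, where now there are $sn$ variables $T$, and $B$ consists of the invariant operators transversal to the diagonals.

Filter the stalk of $(\mathcal E(L),d)$ by the degree in $T$. The associated graded complex is the Koszul complex of $\R[T]$, tensored with $B$ and with the germs of distributions supported in $Z$. So the cohomology is concentrated in $p=sn$, where it equals $\mathcal D^{sn}_Z\otimes B$. By (S), this maps isomorphically onto $\mathcal K(L)$. The claim follows.

For each $p$, the map $\mathcal E^{p,\bullet}(L')\to\mathcal E^{p,\bullet}(L)$ is locally a homotopy equivalence for $\delta$, because $\cO$-linear homotopy equivalences are preserved by tensor products. As $p$ takes finitely many values, the map of total complexes is a quasi-isomorphism on stalks. By the claim, so is $\mathcal K(L')\to\mathcal K(L)$.
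\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $G_s\subset C^\bullet(L)$ consist of the cochains supported on tuples with at most $s$ distinct points. Then $G_0=\R$, and $G_s$ contains all cochains of degree $\le s$. Pull-back along the diagonal $L\to L^{\oplus s}$ gives an $S_s$-invariant chain map from $K_s(L,M^s)$ to $C^\bullet(L)$, with image in $G_s$.

The tuples in $M^q$ with at most $s$ distinct points form the union of the diagonals $\Delta_\pi$, where $\pi$ runs over the partitions of $\{1,\dots,q\}$ into at most $s$ blocks. In suitable charts these diagonals are linear subspaces. By (\L) and a partition of unity, $G_s$ is the sum of $\R$ and the images of the $K_t(L,M^t)$ with $t\le s$. So $G_s$ is a subcomplex, and $f^*$ respects the filtration.

Two distinct diagonals with exactly $s$ blocks meet only in tuples with fewer than $s$ distinct points. Hence a sum $\sum_\pi T_\pi$ of distributions supported on these diagonals lies in $G_{s-1}$ if and only if each $T_\pi$ is supported over the fat diagonal $\Delta_s\subset M^s\cong\Delta_\pi$. Passing to coinvariants of the symmetric groups gives a natural isomorphism of complexes
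\[
G_s/G_{s-1}\cong\big(K_s(L,M^s)/K_s(L,\Delta_s)\big)_{S_s}.
\]
Apply Lemma~\ref{lem:K} to $Z=M^s$ and $Z=\Delta_s$. By the five lemma, and since coinvariants of a finite group are exact over $\R$, the map $f^*$ is a quasi-isomorphism on each $G_s/G_{s-1}$. The filtration is finite in each degree, so $f^*$ is a quasi-isomorphism.
\end{proof}

\end{document}
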